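\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ctg}{\operatorname{ctg}}
\newcommand{\arctg}{\operatorname{arctg}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{The number of non-real zeros of high derivatives of the Riemann
$\zeta$-function to the left of the critical line and some related results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is known that $\zeta'$ has no non-real zeros in the left half-plane, while
$\zeta''$ and $\zeta'''$ have one pair each. Computations indicate that the number
of such zeros of $\zeta^{(k)}$ grows with $k$, but the law of this growth has
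remained unknown. This article determines the number up to a bounded error. It is
asymptotic to $\left(\frac12+\frac1{\pi e}\right)k$, and the zeros, divided by
$k/\ln k$, fill an arc of the Szeg\H{o} curve. It is also proved that the strip
$0<\Re s<\frac12$ contains at least $\frac{\ch 1}{\pi}\ln\frac{k}{\ln k}+O(1)$ zeros of
$\zeta^{(k)}$, with equality on the Riemann hypothesis. Finally, it is shown that high
derivatives of the $L$-function of a real primitive non-principal character have no
non-real zeros in the left half-plane.
\end{abstract}

\section{Introduction and notations}

\subsection{Introduction}

The derivatives of the Riemann $\zeta$-function are given for $\Re s>1$ by the series
\[
\zeta^{(k)}(s)=(-1)^k\sum_{n=2}^\infty\frac{\ln^k n}{n^s},\qquad k=1,2,3,\ldots,
\]
and continue to meromorphic functions of $s=\sigma+it$ whose only pole is $s=1$.
Interest in their zeros to the left of the critical line goes back to Speiser
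\cite{speiser}, who showed in 1934 that the Riemann hypothesis is equivalent to the
absence of zeros of $\zeta'$ in the strip $0<\sigma<\frac12$.

Higher derivatives were taken up by Spira in 1965--1970 \cite{spira1,spira2}. He
found zero-free regions for each $\zeta^{(k)}$ and proved that sufficiently far to the
left all its zeros are real. In 1970 Berndt \cite{berndt} counted the zeros up to a
given height. In 1974 Levinson and Montgomery \cite{lm} proved that $\zeta'$ has only
real zeros in $\sigma\leqslant0$ and that, on the Riemann hypothesis, every
$\zeta^{(k)}$ has only finitely many non-real zeros in $\sigma<\frac12$. This leaves the
question of how many such zeros there are and where they lie.

Let $N_k$ be the number of non-real zeros of $\zeta^{(k)}$ in $\sigma<0$, so that
$N_1=0$. In 1996--2000 Y{\i}ld{\i}r{\i}m \cite{yil1,yil2} proved that $N_2=N_3=2$ and
that, on the Riemann hypothesis, $\zeta''$ and $\zeta'''$ do not vanish in
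$0\leqslant\sigma<\frac12$. For larger $k$ the available information is numerical.
Zeros of higher derivatives were computed by Skorokhodov \cite{skor}, and Farr and
Pauli \cite{fp} tabulated those with $-10<\sigma<\frac12$, $|t|<10$ for $k\leqslant28$.
Very recently, Caparatta, Pauli and Saidak \cite{cps} recorded the growth of $N_k$ as
an observation. To our knowledge, it has not been proved even that $N_k$ is
unbounded.

The known theorems for large $k$ concern other parts of the plane. By a theorem of
P\'olya \cite{polya}, any fixed compact set is eventually free of zeros of
$\zeta^{(k)}$. Binder, Pauli and Saidak \cite{bps} described the zeros far to the
right, where one or two terms of the Dirichlet series dominate.

In this article we answer the question for large $k$. Theorem~\ref{main} expresses
$N_k$, with an error $O(1)$, through the solutions of elementary equations. It gives,
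without any hypothesis,
\[
N_k=\left(\frac12+\frac1{\pi e}\right)k+O\!\left(\frac{k}{\ln k}\right),
\qquad \frac12+\frac1{\pi e}=0.61709\ldots
\]
The zeros, divided by $k/\ln k$, accumulate on the arc
\[
\Sigma=\left\{\tau\in\mathbb C:\ |\tau e^{1-\tau}|=1,\ \Re\tau\leqslant0\right\}.
\]
Both the curve and the constant were met by Szeg\H{o} \cite{szego} in a different
problem, that of the zeros of the partial sums of the exponential series. The chain of
zeros crosses the critical strip near the heights $\pm k/(e\ln k)$, so the conclusion
of Speiser and Y{\i}ld{\i}r{\i}m on the strip $0<\sigma<\frac12$ fails for every large
$k$. Corollary~\ref{strip} counts these zeros too, and thereby evaluates, up to a
bounded error, the finite number in the theorem of Levinson and Montgomery. The whole
phenomenon is caused by the pole at $s=1$: Section~3 shows that it disappears for
real Dirichlet $L$-functions.

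\subsection{Notations}

We write $s=\sigma+it$ and $w=1-s=x+iy$. Zeros are counted with multiplicity, and
logarithms and square roots take their principal values. The symbols $\ch$, $\ctg$,
$\arctg$ and $\Psi$ stand for the hyperbolic cosine, the cotangent, the inverse tangent
and $\Gamma'/\Gamma$. For a holomorphic function $f$ we put
$f^*(w)=\overline{f(\bar w)}$. The positive numbers $\Lambda$, $R$ and
$\kappa=0.27846\ldots$ are defined by
\[
2\pi\Lambda e^{\Lambda}=k,\qquad R=\frac k\Lambda=2\pi e^{\Lambda},\qquad
\kappa e^{1+\kappa}=1 .
\]
Thus $\Lambda=\ln k-\ln\ln k+O(1)$ and $R\sim k/\ln k$, and the arc $\Sigma$ joins $i/e$
to $-i/e$ through $-\kappa$. By $b$ we denote the infimum of the real parts of the
non-trivial zeros of $\zeta$. We have $0\leqslant b\leqslant\frac12$, and the Riemann
hypothesis states that $b=\frac12$.

Except in Lemma~\ref{high}, the integer $k$ is assumed sufficiently large. Implied
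constants are absolute unless otherwise stated, all estimates are uniform in $w$, and
$c$ is a positive constant which may change from line to line.

\section{Evaluation of the number of non-real zeros}

\subsection{The functional equation and an asymptotic formula for $\zeta^{(k)}$}

Put
\[
g(u)=\Gamma(u)(2\pi)^{-u}e^{-\pi iu/2},\qquad
\lambda(u)=\ln\frac{u}{2\pi}-\frac{\pi i}2,\qquad E(u)=\zeta(1-u)+\frac1u .
\]
The function $E$ is entire, and the functional equation reads
$\zeta(1-u)=\{g(u)+g^*(u)\}\zeta(u)$. The zeros of $\zeta^{(k)}(1-w)$ are those of the
entire function
\begin{equation}\label{H}
H(w)=\frac{(-1)^kw^{k+1}}{k!}\,\zeta^{(k)}(1-w)
=(-1)^{k+1}+\frac{w^{k+1}}{k!}\,E^{(k)}(w),
\end{equation}
which is real on the real axis.

For $\Re u\geqslant2$, Stirling's formula gives
\begin{equation}\label{stir}
g(u)=\sqrt{\frac{2\pi}u}\,e^{u\lambda(u)-u+O(1/|u|)},\qquad
\frac{g'}{g}(u)=\lambda(u)+O\!\left(\frac1{|u|}\right),\qquad
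\Bigl(\frac{g'}g\Bigr)'(u)\ll\frac1{|u|}.
\end{equation}
If also $\Im u\geqslant0$, then $|g^*(u)|\leqslant|g(u)|$ and
$0\leqslant(\frac\pi2-\arg u)\Im u\leqslant\Re u$. Hence, by symmetry,
\begin{equation}\label{size}
|u|^{\Re u-\frac12}(2\pi e)^{-\Re u}\ll|g(u)|+|g^*(u)|\ll|u|^{\Re u},
\qquad \Re u\geqslant2 .
\end{equation}
Together with the classical bound $E(u)\ll(|u|+2)^2$ for $\Re u\leqslant2$
\cite[\S5.1]{titch}, this yields
\begin{equation}\label{Ebound}
E(u)\ll(|u|+2)^{2+\max(\Re u,\,0)},\qquad u\in\mathbb C .
\end{equation}

We first work in the half-strip
\[
S=\{w:\ x\geqslant-\sqrt k,\ |y|\leqslant k^3\}.
\]
To each $w\in S$ we attach two numbers and a convex set:
\[
M=\ln(|w|+R),\qquad r=\frac kM,\qquad
D_w=\{u:\ |u-w|\leqslant2r,\ \Re u\geqslant r/3\}.
\]
Note that $M>\Lambda$ and $r<R$.

\begin{lemma}\label{saddle}
Let $w\in S$. The set $D_w$ contains the disc $|u-w-r|\leqslant r/2$, and
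\begin{equation}\label{Dw}
\Re u\gg R,\qquad |u|\asymp|w|+R,\qquad\lambda(u)=M+O(1),\qquad u\in D_w .
\end{equation}
In this disc the equation
\begin{equation}\label{v}
(v-w)\,\lambda(v)=k
\end{equation}
has exactly one root $v=v(w)$. It is holomorphic in $w$ and satisfies
$v=w+r+O(r/M)$ and $v'\ll1$.
\end{lemma}

\begin{proof}
If $x\leqslant k^3$, then $M\ll\ln k$, so $r\gg R$. If $x>k^3$, then the whole disc
$|u-w|\leqslant2r$ lies in $\Re u\geqslant R$. In both cases the inclusion and the first
estimate follow. The second estimate follows from the first and from $|u-w|\leqslant2R$,
and it implies the third.

On the disc $|u-w-r|\leqslant r/2$ we therefore have $k/\lambda(u)=r+O(r/M)$. By
Rouch\'e's theorem, $u-w-k/\lambda(u)$ has one simple zero there, at a distance $O(r/M)$
from the centre. Uniqueness and the implicit function theorem show that this zero is
holomorphic in $w$. Finally, $1/v'=1+k/(v\lambda^2(v))=1+O(1/\Lambda)$.
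\end{proof}

With $\ell=\lambda(v)$, we now define
\begin{equation}\label{Phi}
\Phi(w)=w\ell-v+k\ln\ell+\frac12\ln\frac{2\pi}v+(k+1)\ln w-\ln k!
\end{equation}
for $w\in S\setminus(-\infty,0]$. The function $e^{\Phi}$ is holomorphic on all of $S$,
so $U=\Re\Phi=\ln|e^\Phi|$ is defined on all of $S$, with $U(0)=-\infty$. On
differentiating the first three terms, the coefficient of $v'$ is $w/v-1+k/(v\ell)$,
which vanishes by \eqref{v}. Thus
\begin{equation}\label{dPhi}
\Phi'(w)=\ell+\frac{k+1}w+O\!\left(\frac1{|v|}\right).
\end{equation}

\begin{lemma}\label{phase}
The following statements hold in $S$.

\textup{(a)} For $x>0$ we have $\partial U/\partial x=\Re\Phi'\geqslant\Lambda/2$.

\textup{(b)} For $y>0$ we have $\partial U/\partial y>0$. Moreover,
$|e^{\Phi^*}|\leqslant|e^{\Phi}|$ for $y\geqslant0$, and
$|e^{\Phi^*}|\leqslant e^{-2}|e^{\Phi}|$ for $y\geqslant1$.

\textup{(c)} Let $h(z)=(1+z)\left\{\ln(1+z)-\frac{\pi i}2-1\right\}$. For $w=Rz$ with
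$|z|\leqslant2$,
\begin{equation}\label{scale}
\Phi(w)=(k+1)\ln z+k(1+z)+R\,h(z)+O(R/\Lambda),
\end{equation}
where for $z<0$ only the real part is meant. If also $|z|\geqslant\frac1{10}$, then
$\Phi'(w)=\Lambda(1+1/z)+O(1)$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{dPhi}, since $\Re\ell=M+O(1)$.

For (b), put $U_0=U-(k+1)\ln|w|$. By \eqref{dPhi},
\[
\frac{\partial U_0}{\partial y}=\frac\pi2-\arg v+O\!\left(\frac1{|v|}\right).
\]
This is positive throughout $S$, because $\frac\pi2-\arg v\geqslant\Re v/|v|\gg R/|v|$.
For $|y|\leqslant1$ it exceeds $1$, because $\arg v\ll1/\Lambda$ there by
Lemma~\ref{saddle}. It remains to note that $|w|$ increases with $y>0$ and that
$\ln|e^{\Phi^*-\Phi}|=U_0(\bar w)-U_0(w)$.

For (c), we have $M=\Lambda+O(1)$, whence $v=R(1+z)+O(R/\Lambda)$ and
\[
\ell=\Lambda+\delta,\qquad\delta=\ln(1+z)-\frac{\pi i}2+O(1/\Lambda).
\]
Therefore $w\ell=kz+Rz\delta$ and $k\ln\ell=k\ln\Lambda+R\delta+O(R/\Lambda)$. Inserting
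these in \eqref{Phi}, and using $R\Lambda=k$ and $\ln k!=k\ln k-k+O(\ln k)$, gives
\eqref{scale}. The formula for $\Phi'$ follows from \eqref{dPhi}.
\end{proof}

The next lemma represents $H$ as a sum of three terms. One comes from the pole, and
the other two from the two halves of the functional equation.

\begin{lemma}\label{three}
Uniformly for $w\in S$,
\begin{equation}\label{asym}
H(w)=(-1)^{k+1}+e^{\Phi(w)}\{1+O(1/\Lambda)\}+e^{\Phi^*(w)}\{1+O(1/\Lambda)\}.
\end{equation}
\end{lemma}

\begin{proof}
We start from Cauchy's formula
\begin{equation}\label{cauchy}
\frac{E^{(k)}(w)}{k!}=\frac1{2\pi i}\oint_{|z|=r}\frac{E(w+z)}{z^{k+1}}\,dz
\end{equation}
and put $Q=|g(w+r)|\,r^{-k}$ and $Q_*=|g^*(w+r)|\,r^{-k}$. By \eqref{size} and \eqref{Dw},
\begin{equation}\label{low}
\ln\{(Q+Q_*)r^k\}\geqslant\left(x+r-\tfrac12\right)\{M-O(1)\}\geqslant k-o(k).
\end{equation}
Here we used that $rM=k$, that $r=o(k)$, and that $M\ll\ln k$ when
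$-\sqrt k\leqslant x\leqslant\frac12$.

On the convex set $D_w$ we have $g'/g=M+O(1)$. Integrating from $w+r$ to $w+z$, we find
that if $z=re^{i\theta}\{1+O(1/M)\}$ and $w+z\in D_w$, then
\begin{equation}\label{crude}
|g(w+z)\,z^{-k}|=Q\,e^{k(\cos\theta-1)+o(k)} .
\end{equation}
The same holds with $g^*$ and $Q_*$.

Consider the points $u=w+z$ on the circle in \eqref{cauchy}. If $u\notin D_w$, then
$\Re u<r/3$ and $M\ll\ln k$, so \eqref{Ebound} gives $|E(u)|\leqslant e^{k/3+o(k)}$. If
$u\in D_w$, then $E(u)=\{g(u)+g^*(u)\}\zeta(u)+O(1)$ and $\zeta(u)=1+O(e^{-cR})$. Let
$\mathcal C$ be the arc $z=re^{i\theta}$, $|\theta|\leqslant\frac14$. It follows from
\eqref{low} and \eqref{crude} that
\begin{equation}\label{split}
\frac{E^{(k)}(w)}{k!}=I(w)+\overline{I(\bar w)}+O\!\left(e^{-ck}(Q+Q_*)\right),\qquad
I(w)=\frac1{2\pi i}\int_{\mathcal C}\frac{g(w+z)\zeta(w+z)}{z^{k+1}}\,dz .
\end{equation}

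Let $z_0=v-w=k/\ell$, so that $z_0=r\{1+O(1/M)\}$. Within the disc $|z-r|\leqslant r/2$,
deform $\mathcal C$ into the arc $z=z_0e^{i\theta}$, $|\theta|\leqslant\frac14$, and two
segments joining the corresponding end points. By \eqref{crude}, the segments
contribute $O(e^{-ck}Q)$. On the new arc, Taylor's formula and \eqref{stir} give
\[
g(w+z)=g(v)\exp\left\{k(e^{i\theta}-1)+O\!\left(|\theta|+k\theta^2/\Lambda\right)\right\},
\]
because $|z_0|\ll R\ll|v|$. This arc therefore contributes
\[
\frac{g(v)}{2\pi z_0^{k}}\int_{-1/4}^{1/4}
\exp\left\{k(e^{i\theta}-1-i\theta)+O\!\left(|\theta|+k\theta^2/\Lambda+e^{-cR}\right)\right\}d\theta .
\]
Since $\cos\theta-1\leqslant-\theta^2/3$ here, omitting the $O$-term changes the integral
by $O(k^{-1/2}/\Lambda)$. Extending it then to $[-\pi,\pi]$ changes it by $O(e^{-ck})$,
and the extended integral equals $2\pi k^ke^{-k}/k!\asymp k^{-1/2}$. Hence
\[
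I(w)=\frac{g(v)\,\ell^ke^{-k}}{k!}\{1+O(1/\Lambda)\}+O(e^{-ck}Q).
\]
By \eqref{crude} with $\theta=0$, the main term has modulus $Qe^{o(k)}$. Likewise the
main term of $I(\bar w)$ has modulus $Q_*e^{o(k)}$. All exponentially small errors,
including that in \eqref{split}, are thus absorbed in the factors $1+O(1/\Lambda)$.
Finally, \eqref{stir} and $v\ell-k=w\ell$ give
\[
\frac{w^{k+1}g(v)\,\ell^ke^{-k}}{k!}=e^{\Phi(w)}\{1+O(1/R)\},
\]
and \eqref{asym} follows from \eqref{H}.
\end{proof}

\noindent\textbf{Nota Bene.} The number $E^{(k)}(0)$ is the $k$th Stieltjes constant. At
the single point $w=0$, the above calculation is a version of the known saddle-point
asymptotics of these constants, due to Matsuoka \cite{mats} and to Knessl and Coffey
\cite{kc}. For counting zeros, what matters is the uniformity over the whole of $S$.

\subsection{Zeros near the real axis and zeros far from it}

By Lemma~\ref{phase}(a,c), the equation $U(x)=0$ has exactly one positive root $X$, and
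\begin{equation}\label{X}
X=\kappa R+O(R/\Lambda).
\end{equation}

\begin{lemma}\label{real}
There are points $x_1<x_2<\ldots$, with $X+1\leqslant x_1\leqslant X+4$ and
$x_{j+1}-x_j=2+O(1/\Lambda)$, having the following properties.

\textup{(a)} The zeros of $H$ in $S$ with $x\geqslant x_1$ are real and simple, and each
interval $(x_j,x_{j+1})$ contains exactly one.

\textup{(b)} We have $\Re(He^{-\Phi})>0$ for $x=x_1$, $0\leqslant y\leqslant k^3$, and
$\Im\Phi(x_1)=\Im\Phi(X)+O(1)$.

\textup{(c)} The function $H$ has no zeros in $[-\sqrt k,X-1]$ and $O(1)$ zeros in
$[X-1,x_1]$.
\end{lemma}

\begin{proof}
Write $\Phi=A-iB$ and $\Phi^*=A+iB$. The functions $A$ and $B$ are holomorphic for
$x>0$ and real on the real axis. Suppose that $x\geqslant X-10$ and $|y|\leqslant2$.
Lemma~\ref{saddle} gives $v^*/v=1+O(1/\Lambda)$, so that by \eqref{dPhi}
\begin{equation}\label{B}
B'=\frac{\ell^*-\ell}{2i}+O(1/R)=\frac\pi2+O(1/\Lambda).
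\end{equation}
In particular $\Im B\ll1$, and in this region \eqref{asym} takes the form
\begin{equation}\label{cos}
H=(-1)^{k+1}+2e^{A}(\cos B+\eta),
\end{equation}
where $\eta$ is holomorphic and $\eta\ll1/\Lambda$. Let $x_1<x_2<\ldots$ be the points of
$[X+1,\infty)$ at which $B$ is a multiple of $\pi$. Their stated positions and the
second assertion of (b) follow from \eqref{B}.

For $x\geqslant X+1$ and $y\geqslant0$, Lemma~\ref{phase} gives $U\geqslant\Lambda/2$, whence
\[
He^{-\Phi}=1+e^{\Phi^*-\Phi}+O(1/\Lambda).
\]
If $y\geqslant1$, the real part of this is positive by Lemma~\ref{phase}(b). It is also
positive if $x=x_1$ and $0\leqslant y\leqslant1$, for then
$e^{\Phi^*-\Phi}=e^{2iB}=e^{-\pi y}+O(1/\Lambda)$. This proves (b), and shows that $H$ has
no zeros in $S$ with $x\geqslant x_1$, $|y|\geqslant1$.

In the rectangle $x_j\leqslant x\leqslant x_{j+1}$, $|y|\leqslant1$, we have
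$e^{-A}\ll e^{-\Lambda/2}$. By \eqref{B} and \eqref{cos},
\[
\tfrac12He^{-A}=\pm\cos\frac{\pi(w-x_j)}2+O(1/\Lambda).
\]
The cosine has one zero inside the rectangle and modulus at least $\frac12$ on its
boundary. By Rouch\'e's theorem $H$ has exactly one zero in the rectangle, and this zero
is real by symmetry. This proves (a).

On $[-\sqrt k,X-1]$ we have $U\leqslant-\Lambda/2$, by Lemma~\ref{phase}(a) for $x>0$ and
by \eqref{scale} for $x\leqslant0$. Hence $H\neq0$ there by \eqref{asym}. Finally,
differentiating \eqref{cos} gives
\[
H'=2A'e^A\left\{\cos B+\eta+\frac{\eta'-B'\sin B}{A'}\right\}.
\]
For $|x-X|\leqslant9$, $|y|\leqslant1$, we have $\Re A'\geqslant\Lambda/2$, and
$\eta'\ll1/\Lambda$ by Cauchy's inequality. The expression in braces is therefore
$\cos\{B(X)+\frac\pi2(w-X)\}+O(1/\Lambda)$. By Rouch\'e's theorem $H'$ has $O(1)$ zeros in
$[X-1,x_1]$, and by Rolle's theorem so has $H$.
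\end{proof}

\begin{corollary}
The largest real zero of $\zeta^{(k)}$ in $\sigma<1$ equals
$-X+O(1)=-\kappa R+O(R/\Lambda)$.
\end{corollary}

We still have to exclude zeros with $|t|>k^3$. This is the only place where the
non-trivial zeros of $\zeta$ enter. The argument rests on the sign of the real part of a
logarithmic derivative, as do the Gauss--Lucas theorem and the method of Levinson and
Montgomery \cite{lm}. To make it uniform in $k$, we factor a differential operator.

\begin{lemma}\label{high}
There is an absolute constant $C$ such that $\zeta^{(k)}(s)\neq0$ whenever
$k\geqslant1$, $\sigma<b$ and $|t|\geqslant Ck^2$.
\end{lemma}

\begin{proof}
Write $\zeta=G\xi$, where $\xi$ is Riemann's entire function and
\[
G(s)=\frac{\pi^{s/2}}{(s-1)\,\Gamma(1+s/2)} .
\]
We use $\Psi(1+\frac s2)=\Psi(-\frac s2)-\pi\ctg\frac{\pi s}2$ and
$\Psi'(1+\frac s2)=\sum_{n\geqslant1}(n+\frac s2)^{-2}$. For $|t|\geqslant1$ they give
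\[
\Re\frac{G'}G(s)=-\frac12\ln|s|+O(1)\quad(\sigma\leqslant\tfrac12),\qquad
\Bigl(\frac{G'}G\Bigr)'(s)\ll\frac1{|t|}\quad(\sigma\in\mathbb R).
\]
Fix $s$ as in the lemma, put $\mu=-G'(s)/G(s)$, and define $f$ by
$G(s+z)=G(s)e^{-\mu z}f(z)$. If $C$ is large enough, then $\Re\mu>3$, and
$|f(z)|=\exp O(|z|^2/|t|)\leqslant2$ for $|z|\leqslant k$. Let $\partial$ denote
differentiation. By Leibniz's rule,
\[
\zeta^{(k)}(s)=G(s)\,\bigl[P(\partial-\mu)\,\xi\bigr](s),\qquad
P(T)=\sum_{j=0}^k\binom kjf^{(j)}(0)\,T^{k-j}.
\]
The polynomial $P$ is monic. Since $|f^{(j)}(0)|\leqslant2\,j!/k^j$, its coefficients do
not exceed $2$ in modulus, so its roots lie in $|T|<3$. Consequently
\[
P(\partial-\mu)=(\partial-\mu_1)\cdots(\partial-\mu_k),\qquad\Re\mu_j>0 .
\]

If a polynomial $p$ has no zeros in the half-plane $\sigma<b$, then
$\Re(p'/p)\leqslant0$ there, so $p'-\mu_jp$ has no zeros there either. Now $\xi$ has order
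$1$ and is even about the point $\frac12$. By Hadamard's theorem it is a locally uniform
limit of polynomials whose zeros are zeros of $\xi$. By Hurwitz's theorem, the function
$P(\partial-\mu)\xi$ either has no zeros in $\sigma<b$ or vanishes identically. In the
latter case $\xi$ would be an exponential polynomial. This is impossible, since
$\ln\xi(\sigma)\sim\frac12\sigma\ln\sigma$ as $\sigma\to+\infty$.
\end{proof}

\subsection{The number and the position of the non-real zeros}

Let $-\sqrt k\leqslant a<X$. By Lemma~\ref{phase}, we have $U(a)<0<U(a+iR)$, and there is
exactly one point
\[
w_a=a+iY(a),\quad 0<Y(a)<R,\qquad\text{such that}\qquad U(w_a)=0 .
\]
It depends smoothly on $a$. Both $X$ and $w_a$ are defined through the elementary
equations \eqref{v} and \eqref{Phi}, without reference to $\zeta$. We can now give the
main result.

\begin{theorem}\label{main}
Let $0<\varepsilon<\kappa$, let $k$ be large in terms of $\varepsilon$, and let
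$-\frac12\sqrt k\leqslant a\leqslant(\kappa-\varepsilon)R$. The number $n_k(a)$ of non-real
zeros of $\zeta^{(k)}$ with $\sigma<1-a$ and $|t|\leqslant k^3$ is
\begin{equation}\label{count}
n_k(a)=\frac1\pi\Im\{\Phi(w_a)-\Phi(X)\}+O_\varepsilon(1),
\end{equation}
and the same is true with $\sigma\leqslant1-a$. Each of these zeros lies within
$O(R/\Lambda)$ of the arc $R\,\Sigma$. There are no zeros with $\sigma<b$ and $|t|>k^3$.
In particular $N_k=n_k(1)$, and
\begin{equation}\label{Nk}
N_k=\left(\frac12+\frac1{\pi e}\right)k
+\left(\frac{1+\kappa}2-\frac{1+e^{-2}}\pi\arctg e\right)\frac k\Lambda
+O\!\left(\frac k{\ln^2k}\right).
\end{equation}
\end{theorem}

\begin{proof}
The assertion on $|t|>k^3$ is contained in Lemma~\ref{high}. As $b\geqslant0$, it gives
$N_k=n_k(1)$. Next, Lemmas \ref{phase}(b) and \ref{three} give two inequalities in $S$:
\begin{align}
|He^{-\Phi}-1|&<\tfrac12\qquad\text{if }y\geqslant1\text{ and }U\geqslant2,\label{out}\\
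|H-(-1)^{k+1}|&<\tfrac12\qquad\text{if }y\geqslant0\text{ and }U\leqslant-2.\label{in}
\end{align}

\emph{Position of the zeros.} Let $w=Rz\in S$ be a zero of $H$ with $y>0$. By
Lemma~\ref{real}(a) we have $x<x_1$. For $-\sqrt k\leqslant x\leqslant x_1$, formula
\eqref{scale} gives $U(x+iR)\geqslant k/2$. Since $U$ increases with $y$, inequality
\eqref{out} forces $y<R$.

By \eqref{in} we have $U(w)>-2$, so \eqref{scale} gives
$|ze^{1+z}|\geqslant1-O(1/\Lambda)$. The bound $|ze^{1+z}|\leqslant1+O(1/\Lambda)$ follows
from \eqref{out} and \eqref{scale} if $y\geqslant1$, and from $x<X+4$ and \eqref{X} if
$y<1$. Thus
\begin{equation}\label{curve}
|ze^{1+z}|=1+O(1/\Lambda),\qquad\Re z\geqslant-\sqrt k/R .
\end{equation}
Since $s/R=-z+1/R$, the point $s/R$ lies within $O(1/\Lambda)$ of $\Sigma$.

\emph{Proof of \eqref{count}.} In this part the constants may depend on $\varepsilon$.
The main term of \eqref{count} is continuous in $a$. After an arbitrarily small change
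of $a$ in either direction, we may therefore assume that $H$ has no zeros in $S$ on the
line $x=a$. This also takes care of the case $\sigma\leqslant1-a$.

All the zeros to be counted lie in the rectangle $a<x<x_1$, $|y|<R$. By
Lemma~\ref{real}(c), this rectangle contains only $O(1)$ real zeros. By the argument
principle and symmetry,
\[
n_k(a)=\frac1\pi\,\Delta\arg H+O(1),
\]
where the variation is taken along the broken line $x_1\to x_1+iR\to a+iR\to a$.

By \eqref{scale}, the point $z_a=w_a/R$ satisfies \eqref{curve}. As
$\Re z_a\leqslant\kappa-\varepsilon$, it follows that $\Im z_a\gg1$. Hence, by
Lemma~\ref{phase}(c),
\[
\Phi'(w)\ll\Lambda,\qquad\frac{\partial U}{\partial y}=-\Im\Phi'(w)\gg\Lambda,
\qquad|w-w_a|\leqslant1 .
\]
The numbers $y_\pm>0$ defined by $U(a+iy_\pm)=\pm2$ are therefore $Y(a)+O(1/\Lambda)$.
They divide the broken line into three parts.

From $x_1$ to $a+iy_+$ we have $\Re(He^{-\Phi})>0$, by Lemma~\ref{real}(b) and
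\eqref{out}. The variation of $\arg H$ on this part is
\[
\Im\{\Phi(a+iy_+)-\Phi(x_1)\}+O(1)=\Im\{\Phi(w_a)-\Phi(X)\}+O(1).
\]
From $a+iy_-$ to $a$ the variation is $O(1)$, by \eqref{in}.

On the middle part we use Backlund's device \cite[\S9.4]{titch}. The entire function
$\varphi(y)=H(a+iy)+H(a-iy)$ equals $2\Re H(a+iy)$ for real $y$, and
$|\varphi(y_-)|\geqslant1$ by \eqref{in}. On the complex disc
$|y-y_-|\leqslant2(y_+-y_-)$ we have $U(a+iy)=O(1)$, so $\varphi\ll1$ there by
Lemmas \ref{phase}(b) and \ref{three} and symmetry. By Jensen's formula, $\varphi$ has
$O(1)$ zeros on $[y_-,y_+]$. Between two consecutive ones $\arg H$ changes by at most
$\pi$. The middle part thus contributes $O(1)$, and \eqref{count} is proved.

\emph{Proof of \eqref{Nk}.} By \eqref{scale} and \eqref{X},
\[
\Im\Phi(X)=-\frac\pi2(1+\kappa)R+O(R/\Lambda).
\]
Let $a$ be bounded. Then $\Re z_a\ll1/R$, and the real part of \eqref{scale} gives
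\begin{equation}\label{za}
z_a=\frac ie\left\{1-\frac{\Re h(i/e)}\Lambda\right\}+O(1/\Lambda^2).
\end{equation}
The imaginary part of \eqref{scale} now gives
\[
\Im\Phi(w_a)=\left(\frac\pi2+\frac1e\right)k
+R\Im\left\{\Bigl(1-\frac ie\Bigr)h\Bigl(\frac ie\Bigr)\right\}+O(R/\Lambda).
\]
The coefficient of $R$ equals
$(1+e^{-2})\left(\arctg\frac1e-\frac\pi2\right)=-(1+e^{-2})\arctg e$. Substituting in
\eqref{count} with $a=1$ yields \eqref{Nk}.
\end{proof}

\subsection{Zeros in vertical strips and the limiting distribution}

Because the error in \eqref{count} is bounded, the formula also counts the zeros in a
strip of fixed width.

\begin{corollary}\label{strip}
Let $\alpha<\beta$ be fixed real numbers. The number of zeros of $\zeta^{(k)}$ with
$\alpha<\sigma<\beta$ and $|t|\leqslant k^3$ is
\begin{equation}\label{stripcount}
\frac{2\ch1}\pi\,(\beta-\alpha)\ln\frac k{\ln k}+O_{\alpha,\beta}(1),
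\end{equation}
and they all satisfy $|t|=R/e+O(R/\Lambda)$. In particular, the strip
$0<\sigma<\frac12$ contains at least
\[
\frac{\ch1}\pi\ln\frac k{\ln k}+O(1)
\]
zeros of $\zeta^{(k)}$. On the Riemann hypothesis this is the number of all its zeros in
that strip, and the number of all its non-real zeros with $\sigma<\frac12$ is
$n_k(\frac12)$. The latter is given by \eqref{count} and has the expansion \eqref{Nk}.
\end{corollary}

\begin{proof}
By Lemma~\ref{real}(c), the strip contains no real zeros when $k$ is large. Put
$V(a)=\Im\Phi(w_a)$. By Theorem~\ref{main}, the required number is
$\{V(1-\beta)-V(1-\alpha)\}/\pi+O(1)$.

Differentiating $\Phi(w_a)=iV(a)$ gives $1+iY'(a)=iV'(a)/\Phi'(w_a)$. Taking real parts,
\[
V'(a)=\frac{|\Phi'(w_a)|^2}{\Im\Phi'(w_a)} .
\]
For bounded $a$, Lemma~\ref{phase}(c) and \eqref{za} give
$\Phi'(w_a)=\Lambda(1-ie)+O(1)$. Hence $V'(a)=-2\Lambda\ch1+O(1)$, which proves
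\eqref{stripcount}. The height of the zeros follows from \eqref{curve}. On the Riemann
hypothesis $b=\frac12$, so there are no zeros with $\sigma<\frac12$ and $|t|>k^3$.
\end{proof}

\begin{corollary}
Let $0\leqslant\nu<\kappa$ be fixed, and let $z$ be the point with $\Re z=\nu$, $\Im z>0$
and $|ze^{1+z}|=1$. The number of non-real zeros of $\zeta^{(k)}$ with $\sigma<-\nu R$ is
\[
\frac k\pi\,(\arg z+\Im z)+O_\nu\!\left(\frac k{\ln k}\right).
\]
\end{corollary}

\begin{proof}
Take $a=1+\nu R$ in \eqref{count}. Then $z_a=z+O_\nu(1/\Lambda)$, and it remains to apply
\eqref{scale}.
\end{proof}

\noindent\textbf{Nota Bene.} The quantity $\arg z+\Im z$ is the argument of $ze^{1+z}$.
The last corollary therefore says that the points $\tau=s/R$ are asymptotically
distributed on $\Sigma$ uniformly with respect to the argument of $\tau e^{1-\tau}$, with
$k/2\pi$ points per radian. This is the law found by Szeg\H{o} \cite{szego} for the
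zeros of $\sum_{n\leqslant k}(k\tau)^n/n!$.

\section{Extension to Dirichlet $L$-functions}

The non-real zeros in Theorem~\ref{main} arise where $e^{\Phi}$ cancels the constant term
of \eqref{asym}, that is, the contribution of the pole. When there is no pole, the same
method shows that there are no such zeros.

\begin{theorem}
Let $\chi$ be a real primitive character modulo $q>1$. For all $k\geqslant k_0(q)$, every
zero of $L^{(k)}(s,\chi)$ with $\sigma<0$ is real and simple. If $L(s,\chi)$ satisfies the
Riemann hypothesis, the same is true of every zero with $\sigma<\frac12$.
\end{theorem}

\begin{proof}
All constants may now depend on $q$. Let $\chi(-1)=(-1)^d$ with $d\in\{0,1\}$. The
functional equation is
\[
L(1-u,\chi)=\{g_\chi(u)+g_\chi^*(u)\}L(u,\chi),\qquad g_\chi(u)=i^{\,d}q^{u-\frac12}g(u).
\]
Replace $g$ by $g_\chi$, $\lambda$ by $\lambda+\ln q$, and $E(u)$ by the entire function
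$L(1-u,\chi)$. The new $\lambda$ is still $M+O(1)$ on $D_w$, so Lemma~\ref{saddle}
remains valid. The bounds \eqref{size} and \eqref{Ebound} acquire the factor
$q^{\max(\Re u,0)}$. In the proof of Lemma~\ref{three} this factor affects only terms
$e^{o(k)}$, and $L(u,\chi)=1+O(e^{-cR})$ on $D_w$. That proof therefore gives, for
$w\in S$,
\[
(-1)^kL^{(k)}(1-w,\chi)=e^{\Phi_\chi(w)}\{1+O(1/\Lambda)\}+e^{\Phi_\chi^*(w)}\{1+O(1/\Lambda)\},
\]
where
\[
\Phi_\chi(w)=w\ell-v+k\ln\ell+\frac12\ln\frac{2\pi}{qv}+\frac{\pi id}2,\qquad
\Phi_\chi'(w)=\ell+O\!\left(\frac1{|v|}\right).
\]

As in Lemma~\ref{phase}(b), we have $|e^{\Phi_\chi^*}|\leqslant e^{-2}|e^{\Phi_\chi}|$ for
$y\geqslant1$, so there are no zeros in $S$ with $|y|\geqslant1$. For $|y|\leqslant1$, write
$\Phi_\chi=A-iB$ and $\Phi_\chi^*=A+iB$. Then
\[
(-1)^kL^{(k)}(1-w,\chi)=2e^{A}\{\cos B+O(1/\Lambda)\},
\]
and \eqref{B} now holds for all $x\geqslant-\sqrt k$. The application of Rouch\'e's theorem
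in Lemma~\ref{real} shows that all zeros in $S$ with $x\geqslant3-\sqrt k$ are real and
simple. These include all zeros with $\sigma\leqslant1$ and $|t|\leqslant k^3$.

For $|t|>k^3$ we repeat the proof of Lemma~\ref{high} with
$G(s)=(\pi/q)^{s/2}/\Gamma\left(\frac{s+d}2\right)$. This function satisfies the same two
estimates. The quotient $L(s,\chi)/G(s)$ is entire of order $1$, even about the point
$\frac12$, and not of exponential type. It has no zeros in $\sigma<0$, and on the Riemann
hypothesis for $L(s,\chi)$ it has none in $\sigma<\frac12$. Hence $L^{(k)}(s,\chi)$ has no
zeros with $|t|>k^3$ in the corresponding half-plane.
\end{proof}

\end{document}
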